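\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\boxi}{\ensuremath{\mathrm{box}}}
\newcommand{\bbox}{\rule{0.6em}{0.6em}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Boxicity of Strongly Chordal Graphs: a Cube Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity $\boxi(G)$ of a graph $G$ is the least dimension in which $G$ can be represented by intersections of axis-parallel boxes. Strongly chordal graphs and chordal bipartite graphs are known to have unbounded boxicity. We show that their boxicity is at most $n^{1/3+o(1)}$, where $n$ is the number of vertices. The same bound follows for the dimension of crown-free posets. The result holds for every graph that has a \emph{$k$-simple elimination ordering} with $k=n^{o(1)}$, that is, an ordering in which the later neighbours of each vertex form at most $k$ chains under inclusion of neighbourhoods. The case $k=1$ is that of strongly chordal graphs. In this generality the exponent is exact: if $k\to\infty$ and $k=n^{o(1)}$, then the largest boxicity of such a graph is $n^{1/3+o(1)}$.
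\end{abstract}

\section{Introduction}
A \emph{box} in $\mathbb{R}^d$ is a product of $d$ closed intervals. The \emph{boxicity} of a graph $G$, written $\boxi(G)$, is the least $d$ for which one can give every vertex a box in $\mathbb{R}^d$ so that two boxes meet precisely when their vertices are adjacent. Roberts \cite{Roberts}, who introduced the parameter, showed that its maximum over graphs on $n$ vertices is $\lfloor n/2\rfloor$.

Sparse graphs have much smaller boxicity. It is at most the treewidth plus two \cite{CS}, it is $O(k\log n)$ for $k$-degenerate graphs \cite{ACM}, and by \cite{GMNS} and \cite{ABC} it is $O(\Delta\log\Delta)$ for graphs of maximum degree $\Delta$. Less is known about dense graphs with a tree-like structure. Chordality alone gains only a constant factor, because split graphs can have linear boxicity \cite{CR}.

The strongly chordal graphs are the chordal graphs without an induced sun \cite{Farber}. Chandran, Francis and Mathew \cite{CFM1} proved that $k$-leaf powers, which are strongly chordal, have boxicity at most $k-1$, and that this value is attained. They concluded that strongly chordal graphs have unbounded boxicity. In \cite{CFM2} they showed the same for chordal bipartite graphs, the bipartite graphs whose induced cycles all have length four. These examples have boxicity of order $\log n/\log\log n$, and they leave open how fast the boxicity can grow in the two classes.

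The best published upper bound that we know comes from order theory. Hodor, Micek and Trotter \cite{HMT} proved that a poset on $n$ elements without the standard example $S_3$ has dimension $O(n^{2/3}\log n)$. Through the relation between dimension and boxicity in \cite{ABC}, this bounds the boxicity in both classes by $O(n^{2/3}\log n)$.

\subsection{Simple elimination orderings}
Call a vertex $v$ \emph{$k$-simple} if $N(v)$ can be partitioned into at most $k$ classes so that the closed neighbourhoods of the vertices in each class are linearly ordered by inclusion. An ordering $v_1,\ldots,v_n$ of $V(G)$ is a \emph{$k$-simple elimination ordering} if every $v_i$ is $k$-simple in the subgraph induced by $v_i,\ldots,v_n$. A graph with such an ordering is a \emph{$k$-simple graph}.

By a theorem of Farber \cite{Farber}, the $1$-simple graphs are exactly the strongly chordal graphs. Every $k$-degenerate graph is $k$-simple. The definition relaxes strong chordality in the same way that covering the later neighbours by $k$ cliques relaxes chordality (see \cite{YB}).

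\subsection{Our results}
Let $b_k(n)$ be the largest boxicity of a $k$-simple graph on $n$ vertices. We show that for every $\varepsilon>0$ there is a constant $C$ with
\[
b_k(n)\le C(k\log n)^C\,n^{1/3+\varepsilon}.
\]
Hence strongly chordal graphs and chordal bipartite graphs have boxicity at most $n^{1/3+o(1)}$. The same bound holds for the dimension of crown-free posets, and so of dismantlable lattices.

We also show that $b_k(n)\ge n^{1/3-O(1/\log k)-o(1)}$ for fixed $k$. Thus $1/3$ is the smallest exponent that is valid for all $k$, and $b_k(n)=n^{1/3+o(1)}$ whenever $k\to\infty$ and $k=n^{o(1)}$. We do not determine the exponent for $k=1$, where our lower bound is polynomial but far from $n^{1/3}$.

\section{Definitions and notations}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$, and $[m]$ for $\{1,\ldots,m\}$. A family of sets is \emph{nested} if it is linearly ordered by inclusion. Logarithms written $\log$ are to the base 2.

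\begin{lemma}[Roberts \cite{Roberts}]\label{roberts}
The boxicity of $G$ is the least number of interval graphs on $V(G)$ whose edge sets have intersection $E(G)$.
\end{lemma}

Let $R\subseteq V(G)$ be linearly ordered. We say that $R$ \emph{separates} the non-adjacent pair $(v,a)$ if $a\in R$ and $a$ comes after every vertex of $R\cap N[v]$. The interval graph in the next proof is that of Chandran, Francis and Sivadasan \cite{CFS}.

\begin{lemma}\label{cover}
Let $V(G)=[n]$ and $D\ge1$. Suppose that for every set $F$ of non-adjacent pairs $(v,a)$ with $v<a$, some linearly ordered set separates at least $|F|/D$ pairs of $F$. Then $\boxi(G)\le 2D\ln n+1$.
\end{lemma}
\begin{proof}
Given $R$, let $\varphi(b)$ be the position of $b$ in $R$, and let $\varphi(b)=0$ for $b\notin R$. Give $v$ the interval $[\varphi(v),\max_{b\in N[v]}\varphi(b)]$. If $v$ and $w$ are adjacent, both their intervals contain $\max\{\varphi(v),\varphi(w)\}$. If $R$ separates $(v,a)$, the intervals of $v$ and $a$ are disjoint. There are fewer than $n^2$ pairs, so $\lceil 2D\ln n\rceil$ greedily chosen sets separate all of them. Now use Lemma \ref{roberts}.
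\hfill$\qed$
\end{proof}

For the lower bound we need Ramanujan lifts. A \emph{2-lift} of a graph replaces each vertex by two copies, and each edge by a perfect matching between the copies of its ends. The eigenvalues of the lift are those of the original graph together with some \emph{new} eigenvalues.

\begin{lemma}[Marcus, Spielman and Srivastava \cite{MSS}]\label{mss}
For $d\ge3$, every $d$-regular bipartite graph has a 2-lift whose new eigenvalues have absolute value at most $2\sqrt{d-1}$.
\end{lemma}

We prove both bounds for $k$-simple graphs. The statements about the other classes follow as corollaries.

\section{Boxicity of $k$-simple graphs}
\subsection{An upper bound}
Let $G$ be a graph on $[n]$, $n\ge2$, for which $1,\ldots,n$ is a $k$-simple elimination ordering. Let $F$ be a non-empty set of non-adjacent pairs $(v,a)$ with $v<a$. We construct a random ordered set $R$ that separates many pairs of $F$.

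The idea is to lay the pairs out along a line and to classify the vertices that can prevent separation by their distance from the pair. At distances where there are few such vertices, it is enough to sample vertices independently at a rate of about $n^{-1/3}$, as in \cite{ACM,HMT}. At the other distances we sample whole chains. One round of such sampling deals with longer and shorter distances at the same time, and this keeps the total rate at about $n^{-1/3}$.

Fix an integer $u\ge2$ and put
\[
q=u^3,\quad p=u^2,\quad h=6q,\quad K=\lceil n^{1/(3q)}\rceil,\quad m=K^h,\quad L=\lceil\log m\rceil+2 .
\]
Then $K\ge2$, $n\le K^{3q}$, $m\ge n^2$ and $L\ge\max\{h,\ln n\}$.

Write down every pair of $F$ exactly $\lfloor m/|F|\rfloor$ times, and sort the list by first coordinate. Call the result $(v_1,a_1),\ldots,(v_M,a_M)$, so that $m/2\le M\le m$. We refer to the elements of $[m]$ as \emph{times}. For a vertex $b$, let
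\[
\Gamma(b)=\{t\le M~|~b\in N[v_t]\}.
\]
Note that $t\notin\Gamma(a_t)$. The elimination ordering enters the proof only through the following property.

\begin{quote}
$(*)$ For each $t\le M$, the neighbours $b>v_t$ of $v_t$ can be partitioned into at most $k$ classes, so that the sets $\Gamma(b)\cap[t,m]$ are nested within each class.
\end{quote}

We fix these partitions and call their parts the \emph{$t$-classes}. If $t\in\Gamma(b)$ and $b=a_{t'}$ for some $t'>t$, then $v_t\le v_{t'}<b$, so $b$ belongs to a $t$-class.

The interval $[m]$ is the \emph{block} of level 0. For $1\le j\le h$, cut each block of level $j-1$ into $K$ intervals of equal length. These are its \emph{children}, and they are the blocks of level $j$. Let $I_j(t)$ be the block of level $j$ that contains $t$, and let $J_j(t)$ be the part of $I_{j-1}(t)$ that precedes $I_j(t)$.

\medskip
\noindent\textbf{Construction of the profile:}\\
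For $t\le M$ and $1\le j\le h$, let $\beta_j(t)$ be $|\Gamma(a_t)\cap J_j(t)|$ rounded up to a power of two, with $0$ left unchanged. Let $\ell(t)$ be the least $j\ge1$ such that
\[
|\Gamma(a_t)\cap I_j(t)|\le\beta_j(t).
\]
It exists because $I_h(t)=\{t\}$. The \emph{profile} of $t$ is $(\beta_1(t),\ldots,\beta_{\ell(t)}(t))$. There are at most $2L^h$ profiles, so some profile $(\beta_1,\ldots,\beta_\ell)$ is shared by at least $m/(4L^h)$ times. We fix this profile.

Call a level $j\in[\ell]$ \emph{heavy} if $\beta_j>mK^{-2q}$, and \emph{light} otherwise. For heavy $j$, define the real number $\omega_j$ by
\begin{equation}\label{omega}
\beta_j=mK^{2-j-\omega_j}.
\end{equation}
Since $\beta_j\le 2mK^{1-j}$, we have $\omega_j\ge0$. Since $j$ is heavy, $j+\omega_j<Q$, where $Q=2q+2$.

A \emph{filter} is a pair $(j,c)$, where $j$ is a heavy level and $c>0$ is real. It \emph{covers} the heavy level $i$ if
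\[
\mbox{(a) } j-c\le i<j,\qquad\mbox{or}\qquad\mbox{(b) } i\ge j\mbox{ and }\omega_j-\omega_i\le c .
\]

\begin{lemma}\label{filters}
There are filters $(j_1,c_1),\ldots,(j_r,c_r)$ with distinct levels that together cover all heavy levels, and satisfy $r\le3u$ and $c_1+\cdots+c_r\le q+p$.
\end{lemma}
\begin{proof}
If no level is heavy, take $r=0$. Otherwise let $\tau$ be a heavy level. For $x\ge0$, let $f(x)$ be the minimum of $\omega_j$ over the heavy levels $j\in[\tau,\tau+x]$. Then $0\le f(x)\le Q-\tau$. Put $x_i=(Q-\tau+p)/2^{i+1}$, and let $s\ge0$ be the least index with $x_s\le p$. Then $x_s\ge p/2$.

We claim that $f(2c)\ge f(c)-c$ for some $c\in\{x_0,\ldots,x_s\}$. If not, adding up the opposite inequalities gives
\[
f(2x_0)<f(x_s)-(x_0+\cdots+x_s)\le (Q-\tau)-(2x_0-x_s)=x_s-p\le0,
\]
which is impossible.

Take such a $c$, and a heavy level $j\in[\tau,\tau+c]$ with $\omega_j=f(c)$. The filter $(j,c)$ covers the heavy levels in $[\tau,j)$ by (a). It covers each heavy level $i\in[j,\tau+2c]$ by (b), because $\omega_i\ge f(2c)\ge\omega_j-c$.

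Start with the least heavy level as $\tau$, and repeat with the least heavy level above $\tau+2c$ as long as there is one. The intervals $[\tau,\tau+2c]$ so obtained are disjoint, lie in $[0,Q+p]$, and have length at least $p$. Hence $r\le(Q+p)/p\le3u$ and $\sum c_i\le(Q+p)/2\le q+p$.
\hfill$\qed$
\end{proof}

Fix these filters, call $j_1,\ldots,j_r$ the \emph{filter levels}, and put $\Lambda=4L^{2h}K^{r+1}$.

\begin{lemma}\label{clean}
There is a set $T$ of at least $m/\Lambda$ times, all with the fixed profile, such that for all $t,t'\in T$:
\begin{enumerate}
\item if $j$ is a filter level or $j=\ell$, and $I_{j-1}(t)=I_{j-1}(t')$, then $I_j(t)=I_j(t')$;
\item if $a_t=a_{t'}$, then $I_\ell(t)=I_\ell(t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with all times that have the fixed profile. For each level $j$ in statement 1, keep only the times $t$ for which $I_j(t)$ has the most frequent position among the $K$ children of $I_{j-1}(t)$. This gives statement 1 and loses a factor of at most $K^{r+1}$.

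Now fix a vertex $a$. Call a block \emph{large} if it contains more elements of $\Gamma(a)$ than all its earlier siblings together. The running count of elements of $\Gamma(a)$ more than doubles at each large child of a block, so a block has at most $L$ large children. If $a_t=a$ and $t$ has been kept, then $I_1(t),\ldots,I_{\ell-1}(t)$ are large by the minimality of $\ell$, and $I_\ell(t)$ is determined by $I_{\ell-1}(t)$. So $I_\ell(t)$ takes at most $L^h$ values. For each $a$, keep only the times with the most frequent value. At least $m/\Lambda$ times remain.
\hfill$\qed$
\end{proof}

Let $A=\{a_t~|~t\in T\}$. For $a\in A$ and $j\le\ell$, the sets $I_j(t)$ and $J_j(t)$ are the same for all $t\in T$ with $a_t=a$. We denote them by $I_j[a]$ and $J_j[a]$. By the choice of the profile, every $a\in A$ satisfies
\begin{align}
&|\Gamma(a)\cap J_j[a]|\le\beta_j\ \mbox{ for }j\le\ell, &&|\Gamma(a)\cap J_j[a]|>\beta_j/2\ \mbox{ for heavy }j,\label{back}\\
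&|\Gamma(a)\cap I_\ell[a]|\le\beta_\ell, &&|\Gamma(a)\cap I_j[a]|>\beta_j\ \mbox{ for }1\le j<\ell.\label{own}
\end{align}

\medskip
\noindent\textbf{Construction of the order:}\\
Order the vertices $a\in A$ by the position of $I_\ell[a]$, from left to right. Order the vertices with the same block by decreasing value of $|\Gamma(a)\cap I_\ell[a]|$, breaking ties arbitrarily. Call this order $\prec$.

A vertex $b\in A$ is an \emph{obstacle} for $t\in T$ if $t\in\Gamma(b)$ and $a_t\prec b$. A set $R\subseteq A$, ordered by $\prec$, separates $(v_t,a_t)$ if it contains $a_t$ and no obstacle for $t$.

We give each obstacle $b$ for $t$ a \emph{level}. If $I_\ell[b]=I_\ell(t)$, its level is $\ell$. Otherwise its level is the least $i$ with $I_i[b]\ne I_i(t)$. In this second case $I_i(t)\subseteq J_i[b]$, and by Lemma \ref{clean}, $i$ is less than $\ell$ and is not a filter level. Define
\[
C_i(b)=\Gamma(b)\cap J_i[b]\quad(i<\ell),\qquad C_\ell(b)=\Gamma(b)\cap I_\ell[b].
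\]
Then $|C_i(b)|\le\beta_i$, and $t\in C_i(b)$ whenever $b$ is an obstacle of level $i$ for $t$.

\medskip
\noindent\textbf{Construction of the labels:}\\
Choose a permutation of $[m]$ uniformly at random. For a filter level $j$ and $b\in A$, let $z_j(b)$ be the element of $\Gamma(b)\cap J_j[b]$ that comes first in this permutation. The set is non-empty by (\ref{back}). (This is the minimum-rank sampling of Cohen \cite{Cohen}.) The time $z_j(b)$ precedes $I_j[b]$, so $b$ lies in a $z_j(b)$-class. The \emph{$j$-label} of $b$ is the triple consisting of $I_j[b]$, the time $z_j(b)$ and this class. By $(*)$,
\begin{equation}\label{nested}
\mbox{the sets $\Gamma(b)\cap I_j[b]$ of the vertices $b$ with a given $j$-label are nested.}
\end{equation}

\begin{lemma}\label{indep}
If $b$ is an obstacle for $t\in T$, then $a_t$ and $b$ have different $j$-labels for every filter level $j$.
\end{lemma}
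\begin{proof}
Write $a=a_t$, and suppose that the $j$-labels agree. Let $I=I_j[a]=I_j[b]$. The time $t\in I$ lies in $\Gamma(b)$ but not in $\Gamma(a)$, so (\ref{nested}) gives $\Gamma(a)\cap I\subseteq\Gamma(b)$.

If $b$ has level $\ell$, then $\Gamma(a)\cap I_\ell[a]$ is a proper subset of $\Gamma(b)\cap I_\ell[b]$. Hence $b\prec a$, a contradiction.

Otherwise $b$ has a level $i$ with $j<i<\ell$, and $I_i[a]\subseteq J_i[b]\subseteq I$. Therefore
\[
|\Gamma(a)\cap I_i[a]|\le|\Gamma(b)\cap J_i[b]|\le\beta_i,
\]
contrary to (\ref{own}).
\hfill$\qed$
\end{proof}

Assign to each heavy level $i$ a filter $(j,c)$ that covers it. For $t\in T$, let $X_i(t)$ be the number of distinct $j$-labels among the obstacles of level $i$ for $t$.

\begin{lemma}\label{count}
If the heavy level $i$ is assigned the filter $(j,c)$, then
\[
\sum_{t\in T}\E\,X_i(t)\le 3k^2LK^{c+2}m .
\]
\end{lemma}
\begin{proof}
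We treat the two ways of covering $i$ separately.

\medskip
\noindent\emph{Case 1: $j-c\le i<j$.}
Fix $t\in T$. If $b$ is an obstacle of level $i$, then $I_j[b]\subseteq I_{i-1}(t)$. So there are at most $K^{j-i+1}\le K^{c+1}$ possibilities for $I_j[b]$. Also $t$ precedes $I_i[b]$, so $b$ lies in a $t$-class.

Consider the obstacles of level $i$ with a given block $I_j[b]$ and a given $t$-class. They have the same interval $J_j[b]$, and this interval lies in $I_i[b]$, hence after $t$. By $(*)$ their sets $\Gamma(b)\cap J_j[b]$ are nested, and by (\ref{back}) the sizes of these sets lie in $(\beta_j/2,\beta_j]$.

Pass from the smallest of the sets to the largest, adding one element at a time. When the size reaches $x$, the first element in the random permutation changes with probability $1/x$. There are at most $\beta_j/2$ steps, each with $x>\beta_j/2$. So the expected number of values of $z_j(b)$ is at most 2.

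Each value of $z_j(b)$ gives at most $k$ labels, and there are at most $k$ $t$-classes. Hence $\E\,X_i(t)\le2k^2K^{c+1}$.

\medskip
\noindent\emph{Case 2: $i\ge j$ and $\omega_j-\omega_i\le c$.}
If $i=j<\ell$, there are no obstacles of level $i$. So assume that $i>j$ or $i=j=\ell$. Then $C_i(b)\subseteq I_j[b]$ for all $b\in A$.

Fix a block $I$ of level $j$, and let $I'$ be its parent, so that $|I'|=mK^{1-j}$. If $I_j[b]=I$, then by (\ref{omega}) and (\ref{back}), the set $\Gamma(b)\cap J_j[b]$ occupies at least a fraction $K^{-\omega_j}$ of $I'$. The probability that it misses the first $\lceil K^{\omega_j}\ln n\rceil$ elements of $I'$ in the permutation is therefore at most $1/n$. So the expected number of $j$-labels of vertices $b$ with $I_j[b]=I$ is at most
\[
k\left(\lceil K^{\omega_j}\ln n\rceil+1\right)\le3kLK^{\omega_j}.
\]

Now take the vertices $b$ with a given $j$-label and a given block $I_i[b]$. Their sets $C_i(b)$ are nested by (\ref{nested}), so the union of these sets has at most $\beta_i$ elements. Thus these vertices contribute at most $\beta_i$ to $\sum_tX_i(t)$. There are $K^i$ blocks of level $i$, so by (\ref{omega}),
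\[
\sum_{t\in T}\E\,X_i(t)\le K^i\cdot3kLK^{\omega_j}\cdot mK^{2-i-\omega_i}\le3kLK^{c+2}m .
\]
\hfill$\qed$
\end{proof}

\medskip
\noindent\textbf{Construction of $R$:}\\
Put
\[
\eta=\frac{1}{6hk^2LK^2\Lambda},\qquad \pi_1=\prod_{s=1}^r\eta K^{-c_s},\qquad \pi=\min\{\pi_1,\eta K^{-q}\}.
\]
For each filter $(j,c)$, mark every $j$-label with probability $\eta K^{-c}$. Mark every vertex of $A$ with probability $\pi/\pi_1$. Given the permutation, all these choices are independent. Let $R$ consist of the marked vertices all of whose labels are marked, and order it by $\prec$. Whatever the permutation, each vertex of $A$ lies in $R$ with probability exactly $\pi$.

\begin{lemma}\label{success}
The expected number of pairs of $F$ separated by $R$ is at least $\pi|F|/(2\Lambda)$.
\end{lemma}
\begin{proof}
Fix $t\in T$, and condition on the permutation and on the event $a_t\in R$. By Lemma \ref{indep}, this event is independent of the marks of the obstacles for $t$ and of their labels. Let $Y_i(t)$ be the number of obstacles of level $i$ for $t$. The conditional probability that $R$ contains an obstacle for $t$ is at most
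\[
\xi(t)=\sum_{i\ \mathrm{light}}\pi Y_i(t)+\sum_{i\ \mathrm{heavy}}\eta K^{-c(i)}X_i(t),
\]
where $c(i)$ is the second entry of the filter assigned to $i$.

For a light level $i$,
\[
\sum_{t\in T}\pi Y_i(t)\le\pi n\beta_i\le\eta K^{-q}\cdot K^{3q}\cdot mK^{-2q}=\eta m .
\]
By Lemma \ref{count}, a heavy level contributes at most $3\eta k^2LK^2m$ to $\sum_t\E\,\xi(t)$. Hence
\[
\sum_{t\in T}\E\,\xi(t)\le3h\eta k^2LK^2m=\frac{m}{2\Lambda}.
\]
The expected number of $t\in T$ for which $R$ separates $(v_t,a_t)$ is thus at least $\pi(|T|-m/(2\Lambda))\ge\pi m/(2\Lambda)$. Each pair of $F$ occurs at most $m/|F|$ times in the list, and the lemma follows.
\hfill$\qed$
\end{proof}

\begin{theorem}\label{upper}
For every $\varepsilon>0$ there is a constant $C$ such that, for all $k\ge1$, every $k$-simple graph $G$ on $n\ge2$ vertices satisfies
\[
\boxi(G)\le C(k\log n)^C\,n^{1/3+\varepsilon}.
\]
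\end{theorem}
\begin{proof}
Take $u\ge\max\{2,7/\varepsilon\}$. By Lemma \ref{filters}, $\pi\ge\eta^{r+1}K^{-q-p}$. Substituting the values of $\eta$ and $\Lambda$, and using $r\le3u$ and $h\le L$, we get
\[
\frac{2\Lambda}{\pi}\le(kL)^{O(u^4)}K^{q+p+(r+1)(r+4)}\le(kL)^{O(u^4)}K^{u^3+19u^2}.
\]
The last expression does not depend on $F$, so by Lemma \ref{success} it can serve as $D$ in Lemma \ref{cover}. For fixed $u$ we have $L=O(\log n)$. Since $K\le2n^{1/(3u^3)}$, we also have $K^{u^3+19u^2}=O(n^{1/3+7/u})$.
\hfill\bbox
\end{proof}

\begin{corollary}\label{classes}
Every strongly chordal graph and every chordal bipartite graph on $n$ vertices has boxicity at most $n^{1/3+o(1)}$.
\end{corollary}
\begin{proof}
Strongly chordal graphs are $1$-simple. Let $G$ be chordal bipartite with sides $X$ and $Y$. Turning $X$ into a clique gives a strongly chordal graph $G'$ \cite{Brand}. The graph in which $X$ is independent and the vertices of $Y$ are universal is an interval graph, and its intersection with $G'$ is $G$. So $\boxi(G)\le\boxi(G')+1$.
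\hfill\bbox
\end{proof}

A \emph{crown} is a poset of height two whose comparability graph is a cycle of length at least six. A poset is \emph{crown-free} if none of its induced subposets is a crown. The finite crown-free lattices are exactly the dismantlable ones \cite{KR}.

\begin{corollary}
Every crown-free poset $P$ on $n$ elements has dimension at most $n^{1/3+o(1)}$.
\end{corollary}
\begin{proof}
Let $B$ be the bipartite graph with two vertices $x^-,x^+$ for each $x\in P$, in which $x^-y^+$ is an edge if and only if $x\le y$. Regarded as a poset of height two, $B$ is the split of $P$. Its dimension is at least $\dim(P)$ \cite{Trotter} and, for $n\ge2$, at most $2\,\boxi(B)$ \cite{ABC}. So it suffices to show that $B$ is chordal bipartite.

Suppose that $x_1^-,y_1^+,\ldots,x_s^-,y_s^+$ is an induced cycle with $s\ge3$. No two vertices of this cycle have nested neighbourhoods. Hence the $x_i$ form an antichain, and so do the $y_i$. If $y_j\le x_i$, then two distinct elements among $x_1,\ldots,x_s$ are at most $x_i$, which is impossible. So the $2s$ elements are distinct and form a crown, a contradiction.
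\hfill\bbox
\end{proof}

\subsection{Tightness of the bound}
The graphs in this subsection are split graphs whose vertices are walks through a sequence of expanders. Symbols from the previous subsection are reused with new meanings.

Fix $k\ge1$, a power of two $d\ge4$, and a power of two $U\ge2k$. Let $r$ be a large integer, and let $X_0,\ldots,X_r$ be sets with $|X_j|=d^{r-j}U$. For a real function $f$ on $X_j$, let $\overline f$ be its average and let $\|f\|^2$ be the average of $f^2$.

\begin{lemma}\label{maps}
For $0\le j<r$ there are $d$-to-one maps $\psi_{j,1},\ldots,\psi_{j,d}$ from $X_j$ onto $X_{j+1}$ with the following property. Let $P_sf(y)$ be the average of $f$ over $\psi_{j,s}^{-1}(y)$. If $\overline f=0$, then
\[
\frac1d\sum_{s=1}^d\|P_sf\|^2\le\frac4d\,\|f\|^2 .
\]
\end{lemma}
\begin{proof}
Start with $K_{d,d}$, whose eigenvalues other than $\pm d$ are zero, and apply Lemma \ref{mss} $\log|X_{j+1}|$ times. Identify one side of the resulting graph with $X_j$. Identify the other side with $[d]\times X_{j+1}$, so that $\{s\}\times X_{j+1}$ consists of the copies of the $s$-th vertex on that side of $K_{d,d}$. Every $x\in X_j$ has exactly one neighbour in $\{s\}\times X_{j+1}$, which we call $(s,\psi_{j,s}(x))$. On functions with average zero, averaging over neighbours has norm at most $2\sqrt{d-1}/d$. This gives the inequality.
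\hfill$\qed$
\end{proof}

Each $P_s$ preserves averages and does not increase norms.

A \emph{walk} $w$ consists of a \emph{time} $\sigma\in[d]^r$ and a starting point $w_0\in X_0$. Its later positions are $w_{j+1}=\psi_{j,\sigma_{j+1}}(w_j)$. Times are ordered lexicographically, and $\langle\sigma,\tau\rangle$ is the length of the longest common prefix of $\sigma$ and $\tau$. We use two simple facts:
\begin{itemize}
\item If $\sigma\le\tau\le\alpha$, then $\langle\sigma,\alpha\rangle=\min\{\langle\sigma,\tau\rangle,\langle\tau,\alpha\rangle\}$.
\item If walks $w,w'$ with times $\sigma,\tau$ satisfy $w_i=w'_i$, then $w_j=w'_j$ for $i\le j\le\langle\sigma,\tau\rangle$.
\end{itemize}
We say that a walk $w$ with time $\sigma$ \emph{sees} a walk $a$ with time $\alpha$ if $\alpha<\sigma$, or if $w_j=a_j$ for $j=\langle\sigma,\alpha\rangle$.

\begin{lemma}\label{sees}
Let $w,w',a,b$ be walks with times $\sigma,\tau,\alpha,\beta$, where $\sigma\le\tau$ and $\alpha\le\beta$. If $w$ sees both $a$ and $b$, and $w'$ sees $b$, then $w'$ sees $a$.
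\end{lemma}
\begin{proof}
We may assume that $\tau\le\alpha$, so that $\sigma\le\tau\le\alpha\le\beta$. Put $e=\langle\alpha,\beta\rangle$, $l=\langle\tau,\alpha\rangle$ and $g=\langle\sigma,\alpha\rangle\le l$. Let $i=\langle\sigma,\beta\rangle=\min\{g,e\}$ and $j=\langle\tau,\beta\rangle=\min\{l,e\}$. The hypotheses say that $w_g=a_g$, $w_i=b_i$ and $w'_j=b_j$. We must show that $w'_l=a_l$.

If $g\le e$, then $i=g$ and so $a_i=b_i$. As $i\le j\le e$, we get $a_j=b_j=w'_j$.

If $g>e$, then $i=j=e$ and so $w'_j=w_j$. As $j<g\le\langle\sigma,\tau\rangle$, we get $w'_g=w_g=a_g$.

In both cases $w'$ and $a$ meet after at most $l$ steps, so $w'_l=a_l$.
\hfill$\qed$
\end{proof}

\medskip
\noindent\textbf{Construction of $H$:}\\
A \emph{sample} $e$ consists of a time $\sigma_e$ and $k+1$ walks with this time: one \emph{point walk} and $k$ \emph{row walks}. In a \emph{random sample}, the time and the $k+1$ starting points are uniform and independent.

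Given a list of samples, let $H$ have two vertices $a_e$ and $v_e$ for each entry $e$ of the list. The vertices $a_e$ form a clique, and the vertices $v_e$ form an independent set. Join $v_e$ to $a_f$ if some row walk of $e$ sees the point walk of $f$.

\begin{lemma}
The graph $H$ is $k$-simple.
\end{lemma}
\begin{proof}
Eliminate the vertices $v_e$ in order of non-decreasing time, and then the clique in any order. When $v_e$ is eliminated, classify each neighbour $a_f$ by the first row walk of $e$ that sees the point walk of $f$. Suppose that $a_f$ and $a_{f'}$ are in the same class and $\sigma_f\le\sigma_{f'}$. By Lemma \ref{sees}, $N[a_{f'}]\subseteq N[a_f]$ in the remaining graph.
\hfill$\qed$
\end{proof}

A \emph{rule} $\theta$ assigns a value $\theta(\tau,y)\in\{0,\ldots,d\}$ to every pair with $\tau\in[d]^j$, $y\in X_j$ and $0\le j<r$. There are $(d+1)^{r|X_0|}$ rules. A sample with time $\sigma$ \emph{obeys} $\theta$ if its point walk $a$ and each of its row walks $w$ satisfy
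\begin{equation}\label{obey}
\theta(\sigma_1\ldots\sigma_j,a_j)\ge\sigma_{j+1}\quad\mbox{and}\quad\theta(\sigma_1\ldots\sigma_j,w_j)\le\sigma_{j+1}\qquad(0\le j<r).
\end{equation}

\begin{lemma}\label{rule}
Take an interval representation of a supergraph of $H$. Let $Z$ be the set of entries $e$ for which the interval of $v_e$ lies strictly to the left of the interval of $a_e$. Then there is a rule that all members of $Z$ obey.
\end{lemma}
\begin{proof}
For $\tau\in[d]^j$ and $y\in X_j$, let $\theta(\tau,y)$ be the largest $s$ such that some member of $Z$ has a time beginning with $\tau s$ and a point walk whose $j$-th position is $y$. If there is no such member, let $\theta(\tau,y)=0$. The first inequality in (\ref{obey}) then holds for all members of $Z$.

Suppose that the second inequality fails at step $j$ for a row walk $w$ of some $e\in Z$. Then there is an $f\in Z$ with $\sigma_e<\sigma_f$ and $\langle\sigma_e,\sigma_f\rangle=j$, whose point walk has $j$-th position $w_j$. So $v_ea_f$ is an edge. Since $\sigma_e<\sigma_f$, so is $v_fa_e$. The endpoints of the intervals now satisfy
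\[
\mathit{right}(v_e)<\mathit{left}(a_e)\le \mathit{right}(v_f)<\mathit{left}(a_f)\le \mathit{right}(v_e),
\]
which is absurd.
\hfill$\qed$
\end{proof}

The next lemma is a variant of the estimate of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} for walks on expanders. At each step, either the point walk is confined to a small set, or all $k$ row walks must avoid a large one.

\begin{lemma}\label{prob}
Let $0<\delta<1$ and
\[
\rho=\max\left\{\sqrt\delta,\ (1-\delta/2)^{k/2}\right\}+\frac2{\sqrt d}+\frac9d .
\]
A random sample obeys any given rule with probability at most $\rho^r$.
\end{lemma}
\begin{proof}
Fix a rule $\theta$. For $\tau\in[d]^j$ and $y\in X_j$, consider a walk with a uniform starting point and a time beginning with $\tau$, conditioned on its $j$-th position being $y$. Let $f_\tau(y)$ be the probability that it satisfies the inequalities (\ref{obey}) for a point walk at steps $0,\ldots,j-1$. Define $g_\tau(y)$ in the same way for a row walk. Both functions equal 1 when $\tau$ is empty, and
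\[
f_{\tau s}=P_s\left(f_\tau\cdot1_{\theta(\tau,\cdot)\ge s}\right),\qquad g_{\tau s}=P_s\left(g_\tau\cdot1_{\theta(\tau,\cdot)\le s}\right).
\]
A random sample with time $\sigma$ obeys $\theta$ with probability $\overline{f_\sigma}\,(\overline{g_\sigma})^k\le\|f_\sigma\|\,\|g_\sigma\|^k$. It therefore suffices to prove that for every $\tau$ of length less than $r$,
\begin{equation}\label{step}
\frac1d\sum_{s=1}^d\|f_{\tau s}\|\,\|g_{\tau s}\|^k\le\rho\,\|f_\tau\|\,\|g_\tau\|^k .
\end{equation}
For every $s$ we have $\|f_{\tau s}\|\le\|f_\tau\|$ and $\|g_{\tau s}\|\le\|g_\tau\|$. Let $s_0\in\{0,\ldots,d\}$ be least such that $A=\{y~|~\theta(\tau,y)>s_0\}$ has density at most $\delta$ in $X_j$.

\medskip
\noindent\emph{Case 1: $s>s_0$.}
Put $f=f_\tau1_A$. Then $0\le f_{\tau s}\le P_sf$, and $\overline f\le\sqrt\delta\,\|f_\tau\|$ by the Cauchy--Schwarz inequality. Hence
\[
\|f_{\tau s}\|\le\sqrt\delta\,\|f_\tau\|+\|P_s(f-\overline f)\| .
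\]
By Lemma \ref{maps}, the average of the last term over all $s\in[d]$ is at most $2\|f_\tau\|/\sqrt d$.

\medskip
\noindent\emph{Case 2: $s<s_0$.}
By the minimality of $s_0$, the set $B=\{y~|~\theta(\tau,y)\le s_0-1\}$ has density less than $1-\delta$. Put $g=g_\tau1_B$, so that $0\le g_{\tau s}\le P_sg$. By the Cauchy--Schwarz inequality, $(\overline g)^2\le(1-\delta)\|g\|^2$, that is, $\|g-\overline g\|^2\ge\delta\|g\|^2$.

By Lemma \ref{maps}, at most 8 values of $s$ have $\|P_s(g-\overline g)\|^2>\|g-\overline g\|^2/2$. For every other $s<s_0$,
\[
\|g_{\tau s}\|^2\le\|g\|^2-\|g-\overline g\|^2+\|P_s(g-\overline g)\|^2\le(1-\delta/2)\|g_\tau\|^2 .
\]

Use the trivial bound for $s=s_0$ and for the at most 8 exceptional values. Adding up the terms gives (\ref{step}).
\hfill$\qed$
\end{proof}

\begin{lemma}\label{lowerlem}
If $k$, $d$ and $\delta$ are fixed and $\rho<1$, then $b_k(n)\ge n^{\gamma-o(1)}$, where
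\[
\gamma=\frac{\log(1/\rho)}{\log d+\log(1/\rho)} .
\]
\end{lemma}
\begin{proof}
Put $z=2r|X_0|\lceil\log(d+1)\rceil$ and $N=\lfloor z/(6\rho^r)\rfloor$. Build $H$ from $N$ independent random samples. By Lemma \ref{prob}, a given rule is obeyed by $z$ or more of them with probability at most $\binom Nz\rho^{rz}\le2^{-z}$. There are at most $2^{z/2}$ rules. So with probability greater than $2/3$, every rule is obeyed by fewer than $z$ samples.

The vertices $v_e$ and $a_e$ are adjacent only if a row walk of $e$ ends at the same element of $X_r$ as the point walk. This has probability at most $k/U\le1/2$. By Markov's inequality, with probability at least $1/3$, at least $N/4$ of the pairs $v_ea_e$ are non-edges.

Fix an outcome with both properties. By Lemma \ref{rule} and its mirror image, an interval supergraph of $H$ omits fewer than $2z$ of the pairs $v_ea_e$. Lemma \ref{roberts} gives
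\[
\boxi(H)\ge\frac{N}{8z}=\Omega(\rho^{-r}).
\]
The graph $H$ has $2N=O(r(d/\rho)^r)$ vertices. Given $n$, take the largest $r$ with $2N\le n$ and add isolated vertices.
\hfill$\qed$
\end{proof}

\begin{theorem}\label{lower}
Let $t\ge7$ and $k\ge t2^{t+1}$ be fixed integers. Then
\[
b_k(n)\ge n^{\frac{t-4}{3t-4}-o(1)} .
\]
In particular, $b_k(n)\ge n^{1/3-O(1/\log k)-o(1)}$.
\end{theorem}
\begin{proof}
Take $d=2^t$ and $\delta=1/d$. Then $(1-\delta/2)^{k/2}\le\exp(-k/(4d))\le1/\sqrt d$. Hence $\rho\le3/\sqrt d+9/d\le4/\sqrt d$, and so $\log(1/\rho)\ge t/2-2$. Now apply Lemma \ref{lowerlem}.
\hfill\bbox
\end{proof}

For $k=1$, the choice $d=1024$ and $\delta=2/3$ gives $\rho<0.9$. Lemma \ref{lowerlem} then shows that $b_1(n)\ge n^{1/70}$ for large $n$, so the bound for strongly chordal graphs in Corollary \ref{classes} cannot be replaced by $n^{o(1)}$.

\begin{corollary}
If $k=k(n)$ satisfies $k\to\infty$ and $k=n^{o(1)}$, then the largest boxicity of a $k$-simple graph on $n$ vertices is $n^{1/3+o(1)}$.
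\end{corollary}
\begin{proof}
Theorem \ref{upper} gives the upper bound. Since $b_k(n)$ is non-decreasing in $k$, the lower bound in Theorem \ref{lower} applies for every fixed $t$, and its exponent tends to $1/3$ as $t\to\infty$.
\hfill\bbox
\end{proof}

\end{document}
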